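\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A Color Exchange Proof of the Gebhard--Sagan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard and Sagan~\cite{gs} proved that attaching a complete graph at
the last vertex of a graph $G$ preserves the $(e)$-positivity of
$Y_G$, the chromatic symmetric function in noncommuting variables. It
follows that chains of complete graphs are $e$-positive. We give a
short proof of their theorem. Once the color of the last vertex is
fixed, it reduces to a single identity about two sets of colors. We
establish this identity by moving first one color, and then all the
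movable colors, between the sets. The argument also yields their
explicit expansion and their theorem on diamonds.
\end{abstract}

\section{Introduction}

Consider a finite graph $G$ on the ordered vertices $v_1,\ldots,v_d$,
where $d\ge1$ and loops and multiple edges are allowed. A {\em color}
is a positive integer, and a coloring $\kappa$ of the vertices is
{\em proper} if no edge has the same color at both ends. Gebhard and
Sagan~\cite{gs} studied the series
\[
Y_G=\sum_{\kappa\ \mathrm{proper}}
x_{\kappa(v_1)}x_{\kappa(v_2)}\cdots x_{\kappa(v_d)}
\]
in noncommuting variables. Its commutative image is Stanley's chromatic
symmetric function $X_G$~\cite{stan}.

For $m\ge0$, form $G+K_{m+1}$ by adding vertices
$v_{d+1},\ldots,v_{d+m}$ and joining every two of
$v_d,\ldots,v_{d+m}$. The main theorem of Gebhard and
Sagan~\cite[Theorem 7.6]{gs} is that this operation preserves a
property of $Y_G$ called $(e)$-positivity. This settled the
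Stanley--Stembridge Conjecture~\cite{ss} for chains of complete graphs.
Their proof combines deletion-contraction with a M\"obius function
computation in the partition lattice and two inductions on $m$.

There are now other routes to the $e$-positivity of these chains.
Tom~\cite{tom} derived a signed expansion over objects called forest
triples and constructed a sign-reversing involution on them. The whole
conjecture was proved by Hikita~\cite{hik}, and again by Griffin,
Mellit, Romero, Weigl and Wen~\cite{gmrww}. Tom and Vailaya~\cite{tv}
expressed gluing at a vertex as a matrix product, and obtained
positivity for unit interval graphs by relating forest triples to
Hikita's tableaux. Most recently, Vailaya~\cite{vai} gave a recursive
construction of a change of basis between matrices which count
colorings and matrices which count weighted tableaux. These papers reach
well beyond the result on chains, and each develops a substantial
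apparatus to do so.

Our purpose is to show that the Gebhard--Sagan Theorem, for arbitrary
$G$, follows from two elementary bijections. The proof uses no
deletion-contraction, forests or tableaux, and it attaches the complete
graph in one step. The only facts we quote are that the elementary
symmetric functions, in commuting and in noncommuting variables, are
bases. These facts are already needed to define the two kinds of
positivity.

We recall those definitions in Section~\ref{defs}. In
Section~\ref{root} we restate $(e)$-positivity in terms of colorings in
which the last vertex has a prescribed color. This step is known in
substance, and its sources are given there. Our contribution is the
exchange argument of Section~\ref{exch}, from which the theorem and its
consequences are read off in Section~\ref{pos}. The last section
contains some comments and questions.

\section{Elementary symmetric functions}\label{defs}

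First let the variables commute. For a finite set $A$ of colors, put
$x_A=\prod_{i\in A}x_i$, and let $e_k=\sum_{|A|=k}x_A$, so that
$e_0=1$. For an integer partition $\la=(\la_1,\la_2,\ldots)$, possibly
empty, write
\[
e_\la=e_{\la_1}e_{\la_2}\cdots
\qquad\mbox{and}\qquad
\la!=\la_1!\,\la_2!\cdots.
\]
The $e_\la$ are a basis for the algebra $\Lambda$ of symmetric
functions over $\Q$. Their nonnegative linear combinations are called
{\em $e$-positive}.

Now take noncommuting variables. For a set partition $\pi$ of
$[d]=\{1,\ldots,d\}$, let $e_\pi$ be the sum of all words
$x_{i_1}\cdots x_{i_d}$ in which any two positions from the same block
of $\pi$ hold different letters. The $e_\pi$ are a basis for the
homogeneous series of degree $d$ which are invariant under permuting
the variables~\cite{rs}. So there is a unique expansion
$Y_G=\sum_\pi c_\pi e_\pi$. Following~\cite{aww}, we say that $\pi$ has
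{\em type} $(\la,b)$ if the block containing $d$ has size $b$ and the
sizes of the other blocks are the parts of $\la$.

\begin{definition}[\cite{gs}]
Let $c_{\la,b}$ be the sum of the $c_\pi$ over all $\pi$ of type
$(\la,b)$. We call $Y_G$ {\em $(e)$-positive} if $c_{\la,b}\ge0$ for
every type.
\end{definition}

In the language of~\cite{gs}, the types are the congruence classes
modulo $d$. Thus $(e)$-positivity will always refer to the last vertex,
which is $v_d$ in $G$ and $v_{d+m}$ in $G+K_{m+1}$. This is the sense
in which Gebhard and Sagan prove their theorem;
see~\cite[Lemma 7.5]{gs}.

\section{Fixing the last color}\label{root}

\begin{definition}
Let $j$ be a color. Given a series $Y$ in noncommuting variables,
obtain $Y^{(j)}$ by keeping only the words which end in $x_j$ and then
letting the variables commute. Also, for $k\ge1$, let
\[
f_k^{(j)}=\sum_{|B|=k,\ j\in B}x_B .
\]
\end{definition}

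So $Y_G^{(j)}$ enumerates the proper colorings with $\kappa(v_d)=j$,
and
\begin{equation}\label{sumj}
\sum_j Y_G^{(j)}=X_G,\qquad \sum_j f_k^{(j)}=ke_k .
\end{equation}
The series $Y_G^{(j)}$ was used by Heil and Ji~\cite{hj} and by Loehr
and Warrington~\cite{lw}. The latter related it to Pawlowski's pointed
chromatic symmetric function~\cite{paw}, which Aliniaeifard, Wang and
van Willigenburg~\cite{aww} had connected with congruence modulo $d$.
Up to normalization, the $f_k^{(j)}$ are also the entries of the first
of Vailaya's change of basis matrices~\cite{vai}. The next lemma is
implicit in these works, and we prove it directly.

\begin{lemma}\label{dict}
There are unique numbers $a_{\la,b}$, indexed by the types, such that
\begin{equation}\label{expand}
Y_G^{(j)}=\sum_{\la,b}a_{\la,b}\,e_\la f_b^{(j)}
\qquad\mbox{for all colors $j$.}
\end{equation}
They are $a_{\la,b}=\la!\,(b-1)!\,c_{\la,b}$. In particular, $Y_G$ is
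$(e)$-positive if and only if they are all nonnegative.
\end{lemma}

\begin{proof}
Let $\pi$ have type $(\la,b)$. To produce a word of $e_\pi$ ending in
$x_j$, we pick a set of colors for each block and arrange it in that
block, with $j$ in position $d$. Hence
$e_\pi^{(j)}=\la!\,(b-1)!\,e_\la f_b^{(j)}$, and the stated numbers
satisfy~\eqref{expand}.

For uniqueness, note that $f_1^{(j)}=x_j$ and
$f_{b+1}^{(j)}=x_j(e_b-f_b^{(j)})$. So $f_b^{(j)}=F_b(x_j)$, where
$F_b(t)\in\Lambda[t]$ has degree exactly $b$ and does not depend on
$j$. Suppose that $\sum_{b=1}^d g_bf_b^{(j)}=0$ for all $j$, with
$g_b\in\Lambda$. Then the polynomial $\sum_b g_bF_b(t)$ has infinitely
many roots in the integral domain $\Q[[x_1,x_2,\ldots]]$, and so is
zero. As the $F_b$ have distinct degrees, every $g_b$ is zero. Linear
independence of the $e_\la$ finishes the proof.
\end{proof}

To illustrate, let $P_3$ be the path $v_1v_2v_3$ and give $v_3$ the
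color $j$. For distinct colors $h,i\ne j$, the monomial $x_ix_j^2$
arises once and $x_hx_ix_j$ arises twice. Therefore
\begin{equation}\label{p3}
Y_{P_3}^{(j)}=e_2f_1^{(j)}+f_3^{(j)},
\end{equation}
and $Y_{P_3}$ is $(e)$-positive with
$c_{(2),1}=c_{\emptyset,3}=1/2$.

\section{Exchanging colors}\label{exch}

Throughout this section the color $j$ is fixed and we abbreviate
$f_k^{(j)}$ to $f_k$. In the following sum, $A$ should be thought of as
the colors on the block containing $d$, and $B$ as the colors on the
new vertices. The factor $|A\setminus B|$ then counts the colors
available for $v_d$.

\begin{lemma}[Exchange Lemma]\label{key}
If $b,m\ge1$ and $n=b+m$, then
\begin{equation}\label{main}
\sum_{\substack{|A|=b,\ |B|=m\\ j\in B}}|A\setminus B|\,x_Ax_B
=\sum_{k=1}^{m}(b-k)\,e_{n-k}f_k+\sum_{k=b+1}^{n}(k-b)\,e_{n-k}f_k .
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $L$. All sums below are over {\em pairs}
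$(A,B)$, by which we mean sets of colors with $|A|+|B|=n$ and $j\in B$.
Give such a pair the weight $x_Ax_B$. Only finitely many pairs have any
one weight, and the pairs with $|B|=k$ have total weight $e_{n-k}f_k$.

Call a color {\em free} if it is not $j$ and lies in exactly one of the
two sets. Let $p$ and $q$ be the numbers of free colors in $A$ and in
$B$, so that $p=|A\setminus B|$. Moving a free color to the other set
changes neither the weight nor the set of free colors.

First move one free color. This is a bijection from the pairs with
$|B|<m$ and a marked free color in $A$ to the pairs with $|B|\le m$ and
a marked free color in $B$. Thus
$\sum_{|B|<m}p\,x_Ax_B=\sum_{|B|\le m}q\,x_Ax_B$, and so
\[
L=\sum_{|B|=m}p\,x_Ax_B=\sum_{|B|\le m}(p-q)\,x_Ax_B .
\]

Next move all the free colors at once. This is a weight-preserving
involution $(A,B)\mapsto(A^*,B^*)$ with $B^*=A\cup\{j\}$ and
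$|B^*|-|B|=p-q$. Hence
\[
L=\sum_{|B|\le m}(b-|B|)\,x_Ax_B+\sum_{|B|\le m}(|B^*|-b)\,x_Ax_B .
\]
The first of these is the first sum on the right of~\eqref{main}. In
the second, the condition $|B|\le m$ says that $|A|\ge b$. Since
$|A|\le|B^*|\le|A|+1$, this condition holds when $|B^*|>b$ and fails
when $|B^*|<b$, while the summand is zero when $|B^*|=b$. So we may
replace it by $|B^*|>b$. The involution now turns this sum into
$\sum_{|B|>b}(|B|-b)\,x_Ax_B$, which is the second sum on the right
of~\eqref{main}.
\end{proof}

The only negative terms in~\eqref{main} are those of the first sum on
the right with $b<k\le m$. Each is canceled by the term of the second
sum with the same $k$. So the right side of~\eqref{main} equals
\begin{equation}\label{positive}
\sum_{k\in I(b,m)}|k-b|\,e_{b+m-k}f_k ,
\end{equation}
where
\[
I(b,m)=\{k\in[b+m]:\ k\le\min(b,m)\mbox{ or }k>\max(b,m)\}.
\]

\section{Positivity results}\label{pos}

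We can now prove the theorem of Gebhard and Sagan. Since $G+K_1=G$, it
is enough to consider $m\ge1$.

\begin{thm}[{\cite[Theorem 7.6]{gs}}]\label{clique}
If $Y_G$ is $(e)$-positive and $m\ge1$, then $Y_{G+K_{m+1}}$ is
$(e)$-positive. More precisely, for any graph $G$ with
expansion~\eqref{expand},
\begin{equation}\label{step}
Y_{G+K_{m+1}}^{(j)}=(m-1)!\sum_{\la,b}a_{\la,b}
\sum_{k\in I(b,m)}|k-b|\,e_\la\,e_{b+m-k}\,f_k^{(j)} .
\end{equation}
\end{thm}

\begin{proof}
To color $G+K_{m+1}$ properly with $j$ on the last vertex, we choose
the set $B\ni j$ of colors for the $m$ new vertices, assign them in one
of $(m-1)!$ ways, and color $G$ properly so that $v_d$ receives a color
$i\notin B$. Thus
\[
Y_{G+K_{m+1}}^{(j)}
=(m-1)!\sum_{|B|=m,\ j\in B}x_B\sum_{i\notin B}Y_G^{(i)} .
\]
Substitute~\eqref{expand} for $Y_G^{(i)}$. Because
\[
\sum_{i\notin B}f_b^{(i)}=\sum_{|A|=b}|A\setminus B|\,x_A ,
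\]
the factor multiplying $(m-1)!\,a_{\la,b}\,e_\la$ is the left side
of~\eqref{main}. Replacing it by~\eqref{positive} gives~\eqref{step},
and the first assertion follows by Lemma~\ref{dict}.
\end{proof}

For example, starting from $Y_{K_1}^{(j)}=f_1^{(j)}$ and
using~\eqref{step} twice with $m=1$, we get $f_2^{(j)}$ and then
$e_2f_1^{(j)}+f_3^{(j)}$, in agreement with~\eqref{p3}. In general, the
graphs built from $K_1$ by successively attaching complete graphs are
the {\em $K_\alpha$-chains} of~\cite{gs}. Iterating~\eqref{step} and
applying~\eqref{sumj} gives~\cite[Corollary 7.7]{gs} together with a
formula, which may be compared with Tom's~\cite[Corollary 4.18]{tom}.

\begin{corollary}\label{chain}
Let $G=K_1+K_{m_1+1}+\cdots+K_{m_l+1}$ with all $m_r\ge1$. Then $Y_G$
is $(e)$-positive and $X_G$ is $e$-positive. In fact,
\[
X_G=\sum k_l\,e_{k_l}\prod_{r=1}^{l}
(m_r-1)!\;|k_r-k_{r-1}|\;e_{k_{r-1}+m_r-k_r},
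\]
summed over all $(k_0,\ldots,k_l)$ with $k_0=1$ and
$k_r\in I(k_{r-1},m_r)$ for $1\le r\le l$.\qed
\end{corollary}

Gebhard and Sagan also state, with the proof omitted, that one may
attach a diamond instead of a complete graph~\cite[Theorem 7.8]{gs}.
This is the case $m=3$ of the next result. For other work on attaching
complete graphs with edges removed, see~\cite[Section 5]{aww}.

\begin{thm}\label{diamond}
Let $m\ge1$, and let $H$ be $G+K_{m+1}$ with the edge $v_dv_{d+m}$
deleted. If $Y_G$ is $(e)$-positive, then so is $Y_H$.
\end{thm}

\begin{proof}
The colorings gained by deleting the edge are those in which $v_d$ and
$v_{d+m}$ agree, so
\begin{equation}\label{extra}
Y_H^{(j)}=Y_{G+K_{m+1}}^{(j)}+(m-1)!\,Y_G^{(j)}f_m^{(j)} .
\end{equation}
Return to the notation in the proof of Lemma~\ref{key}. We saw that
every pair with $|B^*|>b$ has $|B|\le m$. The remaining pairs with
$|B|\le m$ are those satisfying $|A\cup\{j\}|\le b\le|A|$, that is,
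$|A|=b$ and $j\in A$. Their total weight is $f_bf_m$. So the involution
gives
\[
f_bf_m=\sum_{k=1}^{m}e_{n-k}f_k-\sum_{k=b+1}^{n}e_{n-k}f_k .
\]
Adding this to~\eqref{positive} raises the coefficients with
$k\le\min(b,m)$ to $b-k+1$, lowers those with $k>\max(b,m)$ to
$k-b-1\ge0$, and creates no others. By~\eqref{extra}, then, $Y_H^{(j)}$
is the right side of~\eqref{step} with $|k-b-1|$ in place of $|k-b|$.
Now apply Lemma~\ref{dict}.
\end{proof}

\section{Comments and questions}

(a) Our proof recovers the explicit expansion from which Gebhard and
Sagan deduce their theorem~\cite[Lemma 7.5]{gs}. To obtain their form
of it, keep the two sums of~\eqref{main} separate in~\eqref{step}. Put
$k=m-i$ in the first and $k=b+i+1$ in the second, where
$0\le i\le m-1$. The coefficients become their $b-m+i$ and $i+1$. Their
quotient of a falling by a rising factorial comes entirely from the
factor $(m-1)!$ and the rescaling in Lemma~\ref{dict}.

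\medskip

(b) Each of the two moves in Lemma~\ref{key} is classical. The pairs of
a given weight correspond to the subsets of the free colors. If there
are $r$ free colors, then the first move amounts to the identity
\[
\sum_{i=0}^{h}(r-2i)\binom{r}{i}=(r-h)\binom{r}{h},
\]
for which see~\cite[(5.18)]{gkp}, and the second move is
complementation. Tom's formula for chains holds more generally for the
chromatic quasisymmetric function of Shareshian and Wachs~\cite{sw}.
Can the two moves be made to keep track of ascents, so as to prove that
refinement as well?

\medskip

(c) We have treated only attachment at a single vertex. For a general
unit interval graph one has to remember the colors of several vertices,
as is done in~\cite{vai}. It would be interesting to know whether
exchanging colors among several sets can replace the recursive change
of basis used there.

\end{document}
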